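\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\St}{\mathcal P}

\begin{document}
\title{Topological Parameters of Compact Quadrangles and Hexagons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
We prove that no finite-dimensional compact generalized quadrangle or hexagon
has topological parameters $(4,4)$. Both cases were left undecided by the
theorem of Knarr \cite{knarr} and its extension by Kramer \cite{kramer}.
Excluding them determines the parameters of finite-dimensional compact
connected hexagons, and of quadrangles with equal parameters. The proof applies
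to any space that is fibred by $4$-spheres in two ways. It therefore also
removes the two exceptional entries without examples, $A_4(4)$ and $A_6(4)$,
from the list of rational homotopy types that Grove and Halperin \cite{gh}
attached to double mapping cylinders.

The subject runs parallel to the theory of isoparametric hypersurfaces, whose
cohomology was computed by M\"unzner \cite{muenzner}. The analogues of our two
cases were excluded for isoparametric hypersurfaces by Abresch \cite{abresch}
and for Dupin hypersurfaces in \cite{gh}. There the sphere bundles are linear
and the tangent bundle splits into curvature distributions. A compact polygon
comes with neither structure, and we use only the Steenrod powers at the primes
$3$ and $5$. Testing a relation in cohomology against these operations is a
classical method, cf.\ \cite{aw}.

Let us fix the terminology (see \cite{vm}). A \emph{generalized $n$-gon},
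$n\geq 3$, is a geometry of points and lines whose incidence graph has diameter
$n$, girth $2n$, and no vertex of valency less than three. It is \emph{compact}
if the set $B_0$ of points and the set $B_1$ of lines carry compact Hausdorff
topologies for which the geometric operations are continuous. The incident
pairs form the flag space $E\subset B_0\times B_1$, with projections
$\phi_i:E\to B_i$. For any two maps $\phi_i:E\to B_i$ we write
$$
D=B_0\cup_{\phi_0}\bigl(E\times[0,1]\bigr)\cup_{\phi_1}B_1
$$
for the double mapping cylinder.

The following facts are due to Knarr \cite{knarr} under a manifold hypothesis,
and to Kramer \cite{kramer} in general. Suppose that a compact $n$-gon is
connected and has finite covering dimension. Then $B_0$, $B_1$ and $E$ are
finite-dimensional absolute neighbourhood retracts. Each $\phi_i$ is a locally
trivial bundle whose fibre is homotopy equivalent to a sphere $S^{m_i}$, and
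\begin{equation}\label{sphere}
D\simeq S^{\,n(m_0+m_1)/2+1}.
\end{equation}
The numbers $m_0,m_1\geq1$ are the \emph{topological parameters}. Moreover,
$n$ is $3$, $4$ or $6$, and
\begin{equation}\label{known}
\begin{array}{ll}
n=3:& m_0=m_1\in\{1,2,4,8\};\\
n=4:& m_0=m_1\in\{1,2,4\}, \mbox{ or } 1\in\{m_0,m_1\},
      \mbox{ or } m_0+m_1 \mbox{ is odd};\\
n=6:& m_0=m_1\in\{1,2,4\}.
\end{array}
\end{equation}
Here is our main result.

\begin{theorem}\label{main}
The topological parameters of a compact connected generalized hexagon of finite
dimension are $(1,1)$ or $(2,2)$. The same is true of a compact connected
generalized quadrangle of finite dimension with $m_0=m_1$. All four
possibilities occur.
\end{theorem}

We will deduce this from a statement in homotopy theory. Let $k\geq2$ be even.
An \emph{$S^k$-pair} consists of two maps $\phi_i:E\to B_i$ between connected
spaces of CW homotopy type, each with homotopy fibre $S^k$. Denote by $F$,
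$F_0$ and $F_1$ the homotopy fibres of the inclusions of $E$, $B_0$ and $B_1$
in $D$. In Lemma \ref{additive} we shall see that $H^{jk}(F_0;\Z)$ and
$H^{jk}(F_1;\Z)$ are infinite cyclic, with generators $x_j$ and $y_j$ that are
determined by orientations of the two spheres. Put $x=x_1$ and $y=y_1$, and
define integers $a$ and $b$ by
\begin{equation}\label{ab}
y^2=a\,y_2,\qquad x^2=b\,x_2 .
\end{equation}
Reversing an orientation changes the signs of both $a$ and $b$. We call the
product $N=ab$ the \emph{Cartan number} of the pair. As we show in Section 3, a
quadrangle with parameters $(k,k)$ has $N=2$ and a hexagon has $N=3$. Thus
Theorem \ref{main} is reduced to the first part of the next result.

\begin{theorem}\label{main1}
Let $N$ be the Cartan number of an $S^k$-pair.
\begin{enumerate}
\item[\rm(i)] If $N=2$ or $N=3$, then $k=2$.
\item[\rm(ii)] If $k=4$ and $p$ is an odd prime, then the roots of
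$t^2-(N-2)t+1$ in $\overline{\F}_p$ do not have multiplicative order $p+1$. In
particular, $N\not\equiv2\pmod 3$ and $N\not\equiv3\pmod5$.
\end{enumerate}
\end{theorem}

The new case of (i) is $k=4$. Larger values of $k$ were dealt with in
\cite{gh}, and we include a short argument for them to keep the proof complete.

\section{Proof of Theorem \ref{main1}}
The first two lemmas describe the cohomology of $F$. Calculations of this kind
go back to \cite{muenzner,gh}, and the recursion in Lemma \ref{products} is the
one found by Kitchloo \cite{kitchloo} for the flag varieties of Kac--Moody
groups of rank two.

The induced map $F\to F_i$ is a homotopy pull-back of $\phi_i$, so its homotopy
fibre is $S^k$. Each $\phi_i$ is $k$-connected, hence so is each of the maps
$B_i\to D$. It follows that $F_0$ and $F_1$ are simply connected, and we may
orient the two spherical fibrations $F\to F_i$. Let
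$$
\partial_i:H^j(F)\longrightarrow H^{j-k}(F_i)
$$
be integration along the fibre. The coefficient ring $R$ will be $\Z$, $\Q$ or
$\F_p$.

\begin{lemma}\label{additive}
The rings $H^*(F_0)$ and $H^*(F_1)$ inject into $H^*(F)$, and
\begin{equation}\label{split}
H^j(F)=H^j(F_0)\oplus H^j(F_1)\qquad\mbox{for } j>0 .
\end{equation}
The group $H^j(F_i)$ vanishes unless $k$ divides $j$. There are unique integral
classes $x_j\in H^{jk}(F_0)$ and $y_j\in H^{jk}(F_1)$ with $x_0=y_0=1$ and
$$
\partial_1x_j=y_{j-1},\qquad \partial_0y_j=x_{j-1}\qquad(j\geq1).
$$
Their images freely generate $H^{jk}(F_0;R)$ and $H^{jk}(F_1;R)$.
\end{lemma}

\begin{proof}
By Mather's cube theorem \cite{mather}, a homotopy push-out square remains one
after homotopy pull-back along a map into its last vertex. We pull back along
the inclusion of a point in $D$, and conclude that the double mapping cylinder
of $F_0\leftarrow F\to F_1$ is contractible. The Mayer--Vietoris sequence now
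gives the injectivity and (\ref{split}). Because of the injectivity, the Gysin
sequences break up into short exact sequences
$$
0\longrightarrow H^j(F_i)\longrightarrow H^j(F)
\stackrel{\partial_i}{\longrightarrow}H^{j-k}(F_i)\longrightarrow0 .
$$
Together with (\ref{split}), they show that
$$
\partial_0:H^j(F_1)\to H^{j-k}(F_0)\qquad\mbox{and}\qquad
\partial_1:H^j(F_0)\to H^{j-k}(F_1)
$$
are isomorphisms for $j>0$. These isomorphisms are natural in $R$, and the
remaining assertions follow by induction on $j$.
\end{proof}

All the cohomology of $F$ lies in even degrees. Hence $H^*(F)$ is commutative,
and $\partial_i$ is an $H^*(F_i)$-linear map with kernel $H^*(F_i)$. Put
$c_0=d_0=0$, and for $j\geq1$ define integers $c_j$ and $d_j$ by
$$
y\,y_{j-1}=c_jy_j,\qquad x\,x_{j-1}=d_jx_j .
$$
Thus $c_1=d_1=1$, $c_2=a$ and $d_2=b$.

\begin{lemma}\label{products}
For $j\geq1$ we have
\begin{gather}
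x_j=x\,y_{j-1}-d_{j-1}y_j,\qquad y_j=y\,x_{j-1}-c_{j-1}x_j,\label{mixed}\\
d_{j+1}=b\,c_j-d_{j-1},\qquad c_{j+1}=a\,d_j-c_{j-1}.\label{recursion}
\end{gather}
Moreover, $Q(x,y)=0$ in $H^{2k}(F)$, where
\begin{equation}\label{form}
Q(X,Y)=aX^2-ab\,XY+bY^2 .
\end{equation}
\end{lemma}

\begin{proof}
By symmetry it is enough to prove the first formula in each of (\ref{mixed})
and (\ref{recursion}). Formula (\ref{mixed}) is trivial for $j=1$. For
$j\geq2$, write $x\,y_{j-1}=\lambda x_j+\mu y_j$. Applying $\partial_1$ gives
$\lambda=1$. Applying $\partial_0$ gives $x\,x_{j-2}=\mu x_{j-1}$, so that
$\mu=d_{j-1}$.

Next multiply (\ref{mixed}) by $x$ and apply $\partial_1$. Since
$\partial_1x=1$ and $\partial_1(x^2)=by$, we obtain
$$
d_{j+1}y_j=b\,y\,y_{j-1}-d_{j-1}y_j=(b\,c_j-d_{j-1})\,y_j .
$$
Finally, (\ref{mixed}) with $j=2$ says that $xy=x_2+y_2$. Combined with
(\ref{ab}), this yields $Q(x,y)=0$.
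\end{proof}

For the next two lemmas we work with coefficients in $\F_p$, where $p$ is an
odd prime, and we make the following assumption.
\begin{equation}\label{order}
\mbox{The roots of $t^2-(N-2)t+1$ in $\overline{\F}_p$ have order $p+1$.}
\end{equation}
It holds if $p=3$ and $N\equiv2$, when the polynomial is $t^2+1$. It also holds
if $p=5$ and $N\equiv3$, when the polynomial is $t^2-t+1$.

Under (\ref{order}), $-1$ is not a root, so $N$, $a$ and $b$ are nonzero in
$\F_p$. Let $\xi$ and $\xi'$ be the roots of $Q(T,1)$. Then $\xi+\xi'=b$ and
$\xi\xi'=b/a$, whence
$$
\frac{\xi}{\xi'}+\frac{\xi'}{\xi}=N-2 .
$$
Therefore $\xi/\xi'$ has order $p+1$, and in particular it does not lie in
$\F_p$. Consequently $Q$ is irreducible over $\F_p$ and $\xi'=\xi^p$. Since
$\xi^j$ belongs to $\F_p$ exactly when $\xi^j=\xi'^{\,j}$, we conclude that
\begin{equation}\label{irrational}
\xi^j\notin\F_p\qquad\mbox{for } 1\leq j\leq p .
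\end{equation}

\begin{lemma}\label{powers}
Assume {\rm(\ref{order})}, and let $1\leq j\leq p$. Then $x^j$ spans
$H^{jk}(F_0;\F_p)$ and $y^j$ spans $H^{jk}(F_1;\F_p)$. A homogeneous polynomial
$h\in\F_p[X,Y]$ of degree $j$ satisfies $h(x,y)=0$ if and only if $h(\xi,1)=0$.
\end{lemma}

\begin{proof}
By (\ref{irrational}), the elements $\xi^j$ and $1$ form a basis of $\F_{p^2}$
over $\F_p$. Write $h(\xi,1)=\lambda\xi^j+\mu$ with $\lambda,\mu\in\F_p$. The
polynomial $h-\lambda X^j-\mu Y^j$ vanishes at $(\xi,1)$, so it is divisible by
$Q$. Lemma \ref{products} then gives
\begin{equation}\label{reduce}
h(x,y)=\lambda x^j+\mu y^j .
\end{equation}
In view of Lemma \ref{additive}, all our assertions will follow once we know
that $x^j\neq0$ and $y^j\neq0$.

This is clear for $j=1$, and we proceed by induction. Take $h=X^{j-1}Y$ in
(\ref{reduce}) and apply $\partial_0$. The result is
$$
x^{j-1}=\mu\,\partial_0(y^j).
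$$
As $x^{j-1}\neq0$, it follows that $y^j\neq0$. In the same way $h=XY^{j-1}$ and
$\partial_1$ show that $x^j\neq0$.
\end{proof}

We recall the properties of the Steenrod powers $\St^i$ that we need
\cite{steenrod}. The natural operation $\St^i$ raises degrees by $2i(p-1)$, and
$\St^iu=u^p$ if $u$ has degree $2i$. The operation $\St^1$ is a derivation, and
$\St^1\St^i=(i+1)\St^{i+1}$. In particular, $(\St^1)^i=i!\,\St^i$.

\begin{lemma}\label{key}
Let $k=2l$, where $l\geq2$ and $l$ divides $p-1$. Then {\rm(\ref{order})} does
not hold.
\end{lemma}

\begin{proof}
Suppose that it does, and put $e=(p-1)/l$. Then $\St^1$ raises degrees by $ek$.
Since $l\geq2$ and $p\geq3$, we have $e+2\leq p$. By naturality, $\St^1x$ lies
in $H^*(F_0)$ and $\St^1y$ lies in $H^*(F_1)$. Lemma \ref{powers} therefore
provides $\alpha,\beta\in\F_p$ with
$$
\St^1x=\alpha\,x^{e+1},\qquad \St^1y=\beta\,y^{e+1}.
$$
The same lemma shows that $x^p\neq0$. Because $l<p$, it follows that
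$$
(\St^1)^lx=l!\,\St^lx=l!\,x^p\neq0,
$$
and so $\alpha\neq0$.

Now apply the derivation $\St^1$ to the relation $Q(x,y)=0$. Denoting the
partial derivatives of $Q$ by $Q_X$ and $Q_Y$, we get
$$
\alpha\,x^{e+1}Q_X(x,y)+\beta\,y^{e+1}Q_Y(x,y)=0 .
$$
This relation has degree $e+2\leq p$ in $x$ and $y$. By Lemma \ref{powers},
$$
\alpha\,\xi^{e+1}Q_X(\xi,1)+\beta\,Q_Y(\xi,1)=0 .
$$
Euler's identity gives $Q_Y(\xi,1)=-\xi\,Q_X(\xi,1)$. Also $Q_X(\xi,1)\neq0$,
since $\xi$ is a simple root, and $\xi\neq0$. Hence
$\xi^e=\beta/\alpha\in\F_p$, which contradicts (\ref{irrational}).
\end{proof}

We complete the proof of Theorem \ref{main1} by going through the even values
of $k\geq4$.

\subsection*{$\mathbf{k=4}$}
Here $l=2$ divides $p-1$ for every odd prime $p$, so Lemma \ref{key} proves
part (ii). The primes $3$ and $5$ exclude $N=2$ and $N=3$ respectively.

\subsection*{$\mathbf{k=8}$}
Lemma \ref{key} with $l=4$ and $p=5$ excludes $N=3$. If $N=2$, then
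(\ref{order}) holds for $p=3$, and $x^3\neq0$ modulo $3$ by Lemma \ref{powers}.
On the other hand, $x^3=\St^4x=\St^1\St^3x$, and $\St^3x$ belongs to
$H^{20}(F_0;\F_3)=0$. This is a contradiction.

\subsection*{$\mathbf{k\neq2,4,8}$}
Adams' theorem \cite{adams} says that if $u\in H^k(X;\F_2)$ has nonzero square
and $H^j(X;\F_2)=0$ for $k<j<2k$, then $k\in\{1,2,4,8\}$. Applied to $F_0$ and
$F_1$, it shows that $a$ and $b$ are both even. Thus $N$ is divisible by $4$.

\medskip
This establishes Theorem \ref{main1}.

\section{Examples and applications}
We first compute the Cartan number when the double mapping cylinder is a
sphere, and deduce Theorem \ref{main}. After that we turn to the list of Grove
and Halperin. The following proposition is in substance part of M\"unzner's
calculation \cite{muenzner}; we derive it from Lemma \ref{products}.

\begin{proposition}\label{cartan}
Consider an $S^k$-pair with $D\simeq S^{nk+1}$, and suppose that $H^j(B_0;\Z)$
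and $H^j(B_1;\Z)$ vanish for large $j$. If $n=3$, $4$ or $6$, then $N=1$, $2$
or $3$ respectively.
\end{proposition}

\begin{proof}
We use integer coefficients. The map $F_i\to B_i$ is $nk$-connected, because
its homotopy fibre is $\Omega D$. Hence $B_i$ is simply connected, and
$H^j(B_i)\to H^j(F_i)$ is an isomorphism for $j<nk$. In particular the Euler
class of $\phi_i$, which lies in $H^{k+1}(B_i)$, is zero, and the Gysin
sequence of $\phi_i$ breaks up into short exact sequences.

For $j>nk+1$ the Mayer--Vietoris sequence gives
$H^j(E)=H^j(B_0)\oplus H^j(B_1)$. As in Lemma \ref{additive}, we obtain
$H^j(B_1)\cong H^{j-k}(B_0)$ and $H^j(B_0)\cong H^{j-k}(B_1)$ in this range.
Thus
$$
H^{nk}(B_0)\cong H^{(n+1)k}(B_1)\cong H^{(n+2)k}(B_0)\cong\cdots ,
$$
and these groups are eventually zero. So $H^{nk}(B_0)=0$, and likewise
$H^{nk}(B_1)=0$. The classes $x_j$ and $y_j$ with $j<n$ come from $B_0$ and
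$B_1$. Therefore
\begin{equation}\label{vanish}
x_j\,x_{n-j}=0,\qquad y_j\,y_{n-j}=0\qquad\mbox{for } 0<j<n .
\end{equation}
Taking $j=1$, we find that $c_n=d_n=0$. The recursion (\ref{recursion}) yields
the values in Table 1.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$j$ & $c_j$ & $d_j$\\
\hline
2 & $a$ & $b$\\
3 & $N-1$ & $N-1$\\
4 & $a(N-2)$ & $b(N-2)$\\
5 & $N^2-3N+1$ & $N^2-3N+1$\\
6 & $a(N-1)(N-3)$ & $b(N-1)(N-3)$\\
\hline
\end{tabular}
\end{center}
\caption{Structure constants in low degrees}
\end{table}

The case $n=3$ is now settled. For $n=4$ it remains to exclude $a=b=0$, and for
$n=6$ it remains to exclude $a=b=0$ and $N=1$. Multiplying two instances of
(\ref{mixed}) and applying $\partial_1$, we get
\begin{equation}\label{twofold}
\partial_1(x_ix_j)=b\,y\,y_{i-1}y_{j-1}-d_{j-1}\,y_{i-1}y_j
-d_{i-1}\,y_iy_{j-1}.
\end{equation}
There is a symmetric formula for $\partial_0(y_iy_j)$.

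Suppose that $a=b=0$. Then $c_j=d_j$ equals $1,0,-1,0,1$ for $j=1,\ldots,5$.
Formula (\ref{twofold}) and its counterpart give, in turn,
$$
\begin{array}{lll}
\partial_1(x_2^2)=-2\,y\,y_2=2y_3,
 &\mbox{so}& x_2^2=2x_4,\quad y_2^2=2y_4;\\[2pt]
\partial_1(x_2x_3)=-y_2^2=-2y_4,
 &\mbox{so}& x_2x_3=-2x_5,\quad y_2y_3=-2y_5;\\[2pt]
\partial_1(x_2x_4)=y\,y_4-y_2y_3=3y_5,
 &\mbox{so}& x_2x_4=3x_6 .
\end{array}
$$
The first line contradicts (\ref{vanish}) for $n=4$, and the last line
contradicts it for $n=6$.

Suppose finally that $N=1$, and choose the orientations so that $a=b=1$. Then
$y_2=y^2$, $c_3=0$ and $c_4=c_5=-1$. Hence
$\partial_1(x_3^2)=-2\,y^2y_3=-2y_5$, and $x_3^2=-2x_6$. This contradicts
(\ref{vanish}) for $n=6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{known}), only the parameters $(4,4)$ have to be ruled out. The two
projections of the flag space of an $n$-gon with these parameters form an
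$S^4$-pair, and $D\simeq S^{4n+1}$ by (\ref{sphere}). The spaces $B_i$ are
finite-dimensional absolute neighbourhood retracts, so their cohomology
vanishes in large degrees. Proposition \ref{cartan} gives $N=2$ if $n=4$ and
$N=3$ if $n=6$. Both values are impossible by Theorem \ref{main1}.

The parameters $(1,1)$ and $(2,2)$ are those of the symplectic quadrangles and
the split Cayley hexagons over $\mathbb R$ and $\mathbb C$, see \cite{vm}.
\end{proof}

The complex examples show that the value $k=2$ in Theorem \ref{main1}(i) does
occur, for both $N=2$ and $N=3$. The flag spaces of the quaternionic and
octonionic projective planes have $N=1$ with $k=4$ and $k=8$.

Theorem \ref{main} says nothing about quadrangles with $m_0\neq m_1$. Many such
quadrangles arise from Clifford modules \cite{fkm,thorbergsson}, and the
corresponding multiplicity problem for Dupin hypersurfaces was solved by Stolz
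\cite{stolz}. Nor do we address the question whether a compact connected
polygon can have infinite dimension.

Grove and Halperin \cite{gh} studied the rational homotopy type of $F$. Their
results are a basic tool in the theory of cohomogeneity one manifolds and
double disc bundles, see for instance \cite{dgk}. When both fibres are
$4$-spheres, their list contains three exceptional types,
$$
Sp(3)/Sp(1)^3\times\Omega S^{13},\qquad
A_4(4)\times\Omega S^{17},\qquad
A_6(4)\times\Omega S^{25}.
$$
The spaces $A_4(4)$ and $A_6(4)$ have the rational cohomology rings
$$
\Q[u,v]/(u^2+v^2,\,u^4)\qquad\mbox{and}\qquad\Q[u,v]/(u^2+3v^2,\,u^6),
$$
with $u$ and $v$ of degree $4$. The first of the three types is realized by the
quaternionic projective plane. We show that the other two are not realized by
any pair of spherical fibrations. For linear sphere bundles one also has
Pontryagin classes at one's disposal, and we claim no priority in that special
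case.

\begin{theorem}\label{rational}
For an $S^4$-pair, the space $F$ does not have the rational cohomology ring of
$A_4(4)\times\Omega S^{17}$ or of $A_6(4)\times\Omega S^{25}$.
\end{theorem}

\begin{proof}
Each of these two rings has the following properties. The kernel of the product
map $\mathrm{Sym}^2H^4\to H^8$ is spanned by a definite binary form, and some
product of four classes of degree $4$ is nonzero. Assume that $H^*(F;\Q)$ has
them too.

Then $x^2\neq0$, so $b\neq0$, and the form $Q$ of (\ref{form}) is a nonzero
element of the kernel. It must therefore be definite. Its discriminant is
$N(N-4)$, so $N$ equals $1$, $2$ or $3$. By Theorem \ref{main1} we have $N=1$,
and we may take $a=b=1$. Table 1 gives $c_3=d_3=0$, whence $x^3=y^3=0$.
Moreover, $x^2y^2=x^2(xy-x^2)=0$. Thus every product of four classes of degree
$4$ vanishes, a contradiction.
\end{proof}

\end{document}
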